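\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Dfi}{Definition}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bP}{\vec{\Phi}}
\newcommand{\bS}{\vec{\Psi}}
\newcommand{\bH}{\vec{H}}
\newcommand{\bw}{\vec{w}}
\newcommand{\II}{\vec{\mathbb I}}
\newcommand{\E}{{\mathcal E}^c_\Sigma}
\newcommand{\F}{{\mathcal F}^c_\Sigma}
\newcommand{\G}{{\mathcal G}}
\newcommand{\fin}{\hfill$\Box$}

\begin{document}
\title{A Direct Method for the Willmore Energy\\ in a Conformal Class.}
\author{Claude}
\date{Autonomous unpublished manuscript}
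\maketitle

{\bf Abstract :} {\it We give a short proof of a theorem of T.~Rivi\`ere. In every conformal class of a closed surface, and in every codimension, the Willmore energy has a possibly branched minimizer. This minimizer is either global isothermic or a smooth conformal Willmore immersion away from its branch points, and it is an embedding when the infimum is below $8\pi$. We take the Gauss map as a second unknown. Conformality then becomes a linear and weakly closed condition, and after balancing the surface in the round sphere, existence follows from weak compactness in $W^{1,2}$. Regularity is reduced to one linear equation in a Clifford algebra, which is treated by a Neumann series.}

\medskip

\noindent{\bf Math. Class.} 49Q10, 53A05, 58E30, 30F60, 35J47.

\section{Introduction}

This paper gives a short proof of the existence and regularity of surfaces of least Willmore energy in a prescribed conformal class.

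\medskip

Let $m\ge3$ and let $\Sigma$ be a closed connected oriented surface with a conformal class $c$, that is, a closed Riemann surface. For an immersion $\bP:\Sigma\to\R^m$ we denote by $g$ the induced metric, by $\pi_{\vec n}$ the normal projection, by $\II$ the second fundamental form and by $\bH=\frac12 tr_g\II$ the mean curvature vector. The {\it Willmore energy} is
\[
W(\bP):=\int_\Sigma|\bH|^2\,dvol_g .
\]
In a complex coordinate $z=x+iy$ we write $\p=\frac12(\p_x-i\p_y)$ and $\pb=\frac12(\p_x+i\p_y)$. The dot denotes the complex {\it bilinear} product of $\C^m$. If $\bP$ is conformal, with $g=e^{2\la}|dz|^2$, then $\bH$ and the {\it Weingarten map} $\bH_0$ are given by
\be\label{HH0}
\bH=2e^{-2\la}\,\p\pb\bP,\qquad \bH_0=2e^{-2\la}\,\pi_{\vec n}(\pb^2\bP)=\pb\big(2e^{-2\la}\,\pb\bP\big).
\ee

Let $\E$ be the space of conformal Lipschitz maps $\Sigma\to\R^m$ with $|d\bP|$ bounded away from zero and with Gauss map in $W^{1,2}$. Up to bilipschitz changes of parameter, which do not affect $W$, these are the Lipschitz immersions with $L^2$-bounded second fundamental form realizing $c$ of \cite{Ri2}. We put
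\[
\beta_c:=\inf_{\E}W .
\]
Allowing finitely many branch points gives a larger space $\F$, defined in section II. We denote by $Q$ the finite dimensional space of holomorphic quadratic differentials $q=f(z)\,dz\otimes dz$ on $\Sigma$.

\begin{Dfi}
A map $\bP\in\F$ is {\bf global isothermic} if $\Im(f\bH_0)=0$ a.e. for some $q\in Q\setminus\{0\}$. It is {\bf conformal Willmore} if, away from its branch points, it is smooth and satisfies for some $q\in Q$
\be\label{CW}
\Delta_\perp\bH-2|\bH|^2\bH+\tilde A(\bH)=e^{-2\la}\,\Im(f\bH_0).
\ee
Here $\Delta_\perp$ is the Laplacian of the normal bundle, and $\tilde A(\bH)=\sum_{i,j}(\II(e_i,e_j)\cdot\bH)\,\II(e_i,e_j)$ in an orthonormal frame.\fin
\end{Dfi}

The following is the main theorem of \cite{Ri2}.

\begin{Th}\label{main}{\bf [Minimizers in a conformal class]}
For every $m\ge 3$ and every $(\Sigma,c)$ the following holds.
\begin{itemize}
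\item[i)] $W$ attains its minimum over $\F$ at some $\bP$. In particular $W(\bP)\le\beta_c$.
\item[ii)] Every such minimizer is conformal Willmore or global isothermic.
\item[iii)] If $\beta_c<8\pi$, every such minimizer has no branch point and is an embedding. It then belongs to $\E$, and $W(\bP)=\beta_c$.\fin
\end{itemize}
\end{Th}

A map with branch points is not in $\E$, and it minimizes with respect to $\E$ in the sense of the inequality $W(\bP)\le\beta_c$. This inequality is what the proof in \cite{Ri2} gives, and the later paper \cite{Ri3} poses the problem in the branched class. In \cite{Ri2} the minimizer is constructed as the limit of a minimizing sequence of $\E$. Theorem~\ref{main} does not need this, but our method covers such limits too.

\begin{Th}\label{seq}{\bf [Limits of unbranched minimizing sequences]}
Every minimizing sequence for $W$ in $\E$ has a subsequence which, after composition with M\"obius transformations, converges weakly in $W^{2,2}_{loc}$ outside a finite set to some $\bP\in\F$ with $W(\bP)\le\beta_c$. This limit is conformal Willmore or global isothermic, and so is any element of $\E$ with energy $\beta_c$.\fin
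\end{Th}

The existence theory for $W$ begins with L.~Simon \cite{Si}. In a fixed conformal class, M.U.~Schmidt \cite{Sc} treated $m=3,4$ by means of Dirac operators; see also \cite{OS}. For the same dimensions and below an energy threshold, E.~Kuwert and R.~Sch\"atzle \cite{KS} obtained minimizers, and proved that they are smooth even in the isothermic case. Arbitrary codimension is due to T.~Rivi\`ere \cite{Ri2} and, for existence, independently to E.~Kuwert and Y.~Li \cite{KL}. The last two works control the conformal factor away from concentration points, following \cite{MS} and \cite{Hel}. They then normalize by inversions chosen through Simon's monotonicity formula, and finally analyse the point singularities of the limit. Compactness for branched maps is studied in \cite{CL}. Regularity rests on the conservation laws of \cite{Ri1} and \cite{BR}, combined with integrability by compensation. The survey \cite{LMR} gives a recent account.

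\medskip

Our proof of theorem~\ref{main} differs in three places.

First, the unknown is a pair made of a $W^{1,2}$ map and a $W^{1,2}$ field of planes, tied by a linear equation. That equation passes to weak limits on the whole of $\Sigma$, and $W$ is a nonnegative quadratic form in the derivative of the field of planes. So there are no concentration points to consider and no singularities to remove. The local structure of such pairs comes from F.~H\'elein's Coulomb frame argument \cite{Hel}, used much as in the appendix of \cite{Ri2} and reproved here. Writing conformality and the energy in terms of the Gauss map is classical for smooth surfaces, see \cite{BFLPP}.

Second, we prevent collapse to a point by J.~Hersch's balancing in the sphere, which P.~Li and S.T.~Yau \cite{LY} used to bound $W$ from below. Since the minimum is attained in a class which is stable under perturbations, the Euler--Lagrange equation follows from the finite dimensional multiplier rule, without Ekeland's principle. The role of isothermic surfaces as degenerate points of the constraint is taken from \cite{BPP} and \cite{Ri2}.

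Third, we merge the two potentials $S$ and $\vec R$ of \cite{Ri1} into one function with values in the Clifford algebra. The conservation laws, which are Rivi\`ere's, then take a few lines in any codimension. The resulting equation is handled in $W^{1,4/3}$ and $W^{1,4}$, with no Lorentz space or Morrey estimate.

\medskip

We use three classical theorems, none of which concerns the Willmore energy.

\begin{Th}\label{wente}\cite{We}, \cite{Hel} {\bf [Wente's inequality]}
Let $u_1,u_2,v$ be smooth on a closed disc $D$, with $\Delta v=\p_xu_1\,\p_yu_2-\p_yu_1\,\p_xu_2$ and $v=0$ on $\p D$. Then $\|v\|_\infty+\|\nabla v\|_2\le C\|\nabla u_1\|_2\|\nabla u_2\|_2$ for a universal constant $C$.\fin
\end{Th}

\begin{Th}\label{hersch}\cite{Her}, \cite{LY} {\bf [Balancing]}
For every finite measure $\nu$ without atoms on $S^m\subset\R^{m+1}$ there is a M\"obius transformation $\Xi$ of $S^m$ with $\int\Xi\,d\nu=0$.\fin
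\end{Th}

\begin{Th}\label{AB}\cite{AB}, \cite[chapter 6]{Hu} {\bf [The projection to Teichm\"uller space]}
There is a holomorphic map $\tau$, from a neighborhood of $0$ in the space of $L^\infty$ Beltrami differentials on $\Sigma$ into the dual space $Q^*$, such that
\[
\tau(0)=0,\qquad \langle d\tau(0)\mu,q\rangle=\int_\Sigma\mu f\,dx\,dy ,
\]
and such that every $\mu$ with $\tau(\mu)=0$ is the Beltrami coefficient of a quasiconformal homeomorphism of $\Sigma$.\footnote{For the sphere $Q=0$ and this is the measurable Riemann mapping theorem. For a torus $\tau$ is a multiple of the change in the period ratio.}\fin
\end{Th}

We also use the $L^p$ theory of the Laplacian, the density of smooth maps in $W^{1,2}(D,M)$ for a disc $D$ and a closed manifold $M$ \cite{SU}, and basic properties of a $K$-quasiconformal homeomorphism \cite{AIM}. Such a map preserves null sets and $W^{1,2}$, obeys the chain rule and the change of variables formula, and is locally $1/K$-H\"older.

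\medskip

Section II describes the space $\F$. Section III proves parts i) and iii) of theorem~\ref{main}, and sections IV and V prove part ii). Section VI contains the proof of theorem~\ref{seq}. Three lemmas are proved in the appendix, the last one being needed only for theorem~\ref{seq}.

\section{The space of weak branched conformal immersions.}

\subsection{Definitions and notations.}

Let $\G$ be the compact manifold of Hermitian projections of $\C^m$ onto lines $\C s$ with $s\cdot s=0$. An oriented plane of $\R^m$ with positive orthonormal basis $(e_1,e_2)$ corresponds to the projection $P$ onto $\C(e_1-ie_2)$. This identifies $\G$ with the Grassmannian of oriented planes, and $P+\bar P$ is the orthogonal projection onto the plane.

For a $W^{1,2}$ map $P$ into $\G$ we set, using the Hilbert--Schmidt norm,
\[
a:=|(\pb P)P|^2,\qquad b:=|(\p P)P|^2 .
\]
The densities $a\,dx\,dy$ and $b\,dx\,dy$ do not depend on the coordinate, and we omit $dx\,dy$ from integrals. The splitting $dP=(dP)P+P(dP)$ is orthogonal and $P^*=P$, so
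\be\label{ab}
|\nabla P|^2=4(a+b).
\ee

\begin{Dfi}
$\F$ is the set of nonconstant $\bP\in W^{1,2}(\Sigma,\R^m)$ for which there exists $P\in W^{1,2}(\Sigma,\G)$ with
\be\label{lin}
P\,\p\bP=\p\bP\qquad\mbox{a.e.}
\ee
\fin
\end{Dfi}

Equation (\ref{lin}) says that $\bP$ is weakly conformal and that $P$ is its Gauss map wherever $d\bP\neq0$. In particular $\E\subset\F$.

\subsection{The local structure of the elements of $\F$.}

Lemma~\ref{frame} of the appendix provides $\ep_0>0$ with the following property. On any coordinate disc $D$ with $\int_D|\nabla P|^2<\ep_0$ there is $s\in W^{1,2}(D,\C^m)$ such that
\be\label{s}
Ps=s,\quad \bar s\cdot\pb s=0,\quad \tfrac12\le|s|\le2,\quad\|\nabla s\|_2\le1,\quad \Delta\log|s|=2(b-a).
\ee

\begin{Prop}\label{factor}
If $\bP\in\F$, then on such a disc $\p\bP=\sigma s$, where $\sigma$ is holomorphic and not identically zero.\fin
\end{Prop}
{\bf Proof of proposition~\ref{factor}.}
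Let $t=\bar s/|s|^2$, so that $s\cdot t=1$. By (\ref{lin}) we have $\p\bP=\sigma s$ with $\sigma\in L^2(D)$. For $\eta\in C_0^\infty(D)$ the map $\eta t$ lies in $W^{1,2}_0$, hence
\[
\int_D\p\bP\cdot\pb(\eta t)=\int_D\pb\bP\cdot\p(\eta t).
\]
The right side vanishes, because $\pb\bP$ and $t$ are multiples of $\bar s$ and $\bar s\cdot\bar s=\bar s\cdot\p\bar s=0$. The left side is $\int\sigma\,\pb\eta$, because $s\cdot\pb t=-t\cdot\pb s=0$. So $\sigma$ is holomorphic.

It follows that the set of points near which $\bP$ is constant is closed as well as open. It is therefore empty.\fin

\medskip

Thus every $\bP\in\F$ belongs to $W^{1,\infty}\cap W^{2,2}$ and determines $P$. In a coordinate centered at a point $p$, $|\p\bP|$ is comparable to $|z|^{\theta(p)-1}$ for an integer $\theta(p)\ge1$. The {\it branch points} are the finitely many $p$ with $\theta(p)>1$, and we put $N:=\sum_p(\theta(p)-1)$. The space $\E$ consists of the elements of $\F$ with $N=0$.

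\subsection{Three properties of the energy.}

\begin{Prop}\label{energy}
Let $\bP\in\F$.
\begin{itemize}
\item[i)] $\displaystyle W(\bP)=2\int_\Sigma a\quad$ and $\quad\displaystyle\int_\Sigma|\nabla P|^2=4W(\bP)-4\pi\big(\chi(\Sigma)+N\big)$.
\item[ii)] If a M\"obius transformation $\Xi$ is finite on $\bP(\Sigma)$, then $\Xi\circ\bP\in\F$ has the same branch points and the same energy as $\bP$.
\item[iii)] {\bf [Li--Yau inequality]} For every $\xi\in\R^m$ we have $4\pi\sum_{\bP(p)=\xi}\theta(p)\le W(\bP)$.\fin
\end{itemize}
\end{Prop}
{\bf Proof of proposition~\ref{energy}.}
i) Differentiating $\p\bP\cdot\p\bP=0$ shows that the real vector $\p\pb\bP$ is normal and that the tangential part of $\p^2\bP$ is a multiple of $\p\bP$. Differentiating (\ref{lin}) then gives
\[
(\pb P)\,\p\bP=\tfrac12e^{2\la}\bH,\qquad (\p P)\,\p\bP=\tfrac12e^{2\la}\overline{\bH_0}.
\]
Since $|\p\bP|^2=\frac12e^{2\la}$, we get $2a=e^{2\la}|\bH|^2$ and $2b=e^{2\la}|\bH_0|^2$.

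Let $h=e^{2\rho}|dz|^2$ be a smooth metric in $c$, with curvature $K_h$. By proposition~\ref{factor} and (\ref{s}), the globally defined function $\log|\p\bP|-\rho$ satisfies
\[
\Delta\big(\log|\p\bP|-\rho\big)=2(b-a)+2\pi\sum_p(\theta(p)-1)\,\delta_p+K_he^{2\rho}.
\]
Integrating over $\Sigma$ gives
\be\label{GB}
W(\bP)=2\int_\Sigma a=2\int_\Sigma b+2\pi\big(\chi(\Sigma)+N\big).
\ee
Together with (\ref{ab}) this proves i).

\smallskip

ii) The Gauss map of $\Xi\circ\bP$ is $P$ conjugated by a Lipschitz field of orthogonal matrices, so $\Xi\circ\bP\in\F$, and $\theta$ is unchanged. When $v\cdot v=0$, the vector $d^2\Xi(v,v)$ is a multiple of $d\Xi(v)$, as one checks on the inversion $\xi\mapsto \xi/|\xi|^2$. So the normal part of $\p^2(\Xi\circ\bP)$ is the image under $d\Xi$ of that of $\p^2\bP$. Hence $b$ is unchanged, and (\ref{GB}) gives ii).

\smallskip

iii) Assume $\xi=0$ and put $u_\ep=\frac12\log(|\bP|^2+\ep)$. With $\bP^\perp=\pi_{\vec n}\bP$ we compute
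\[
\Delta u_\ep=2e^{2\la}\left[\frac{|\bP^\perp|^2+\ep}{(|\bP|^2+\ep)^2}+\frac{\bH\cdot\bP^\perp}{|\bP|^2+\ep}\right]\ge-\tfrac12e^{2\la}|\bH|^2=-a .
\]
So $\Delta u_\ep+a$ is a nonnegative measure on $\Sigma$ of mass $W(\bP)/2$, and $u_\ep$ minus its mean is bounded in $L^1$. As $\ep\downarrow0$, $u_\ep$ decreases to $u=\log|\bP|$, which is finite a.e. Therefore $u\in L^1$, and $\nu=\Delta u+a$ is a nonnegative measure of mass $W(\bP)/2$.

Suppose $\bP(p)=0$, and let $u^*(r)$ be the mean of $u$ on the circle of radius $r$ about $p$. Then $2\pi r\frac{d}{dr}u^*=(\Delta u)(D_r)$ tends to $\nu(\{p\})$ as $r\to0$. On the other hand $u^*(r)\le\theta(p)\log r+C$. Hence $\nu(\{p\})\ge2\pi\theta(p)$, and we sum over $p$.\fin

\section{Existence of a minimizer in a conformal class.}

{\bf Proof of theorem~\ref{main}, parts i) and iii).}
The space $\F$ is not empty, since it contains any nonconstant meromorphic function $\Sigma\to S^2\subset\R^m$. Let $\bP_k$ be a minimizing sequence.

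Stereographic projection is the restriction of an inversion of $\R^{m+1}$. By proposition~\ref{energy} ii), used in $\R^{m+1}$, we may therefore regard $\bP_k$ as a map into $S^m\subset\R^{m+1}$ with the same energy. Since $d\bP_k\neq0$ a.e., the level sets of $\bP_k$ are null, so the image of $dvol_h$ under $\bP_k$ has no atoms. By theorem~\ref{hersch} we may assume
\be\label{bal}
|\bP_k|=1,\qquad\int_\Sigma\bP_k\,dvol_h=0 .
\ee
Applying $\Delta$ to $|\bP_k|^2=1$ gives $\bH_k\cdot\bP_k=-1$, so $|\bH_k|\ge1$. With proposition~\ref{energy} i) we obtain
\[
\int_\Sigma|\nabla\bP_k|^2=2\int_\Sigma dvol_{g_k}\le2W(\bP_k),\qquad\int_\Sigma|\nabla P_k|^2\le4W(\bP_k)-4\pi\chi(\Sigma).
\]
Hence a subsequence of $(\bP_k,P_k)$ converges to some $(\bP,P)$ weakly in $W^{1,2}(\Sigma)$, strongly in $L^2$ and a.e.

The limit $P$ takes values in the Grassmannian, and (\ref{lin}) and (\ref{bal}) pass to the limit. By (\ref{bal}), $\bP$ is not constant. Moreover $(\pb P_k)P_k$ converges weakly in $L^2$ to $(\pb P)P$, so
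\[
W(\bP)=2\int_\Sigma|(\pb P)P|^2\le\liminf_{k\to\infty} W(\bP_k).
\]
Since $\bP$ is Lipschitz and $m\ge3$, its image misses a point of $S^m$. Stereographic projection from this point gives a minimizer in $\F$, which proves i).

If $\beta_c<8\pi$, any minimizer has energy less than $8\pi$. By proposition~\ref{energy} iii) it is injective and $\theta\equiv1$. This proves iii).\fin

\section{The conformal constraint and the Euler--Lagrange equation.}

Let $\bS\in W^{1,\infty}\cap W^{2,2}(\Sigma,\R^m)$ have rank two a.e. and a Gauss map $P$ in $W^{1,2}$. We do not assume that it is conformal. The Beltrami coefficient of its induced metric is
\be\label{mu}
\mu_{\bS}=\frac{\pb\bS\cdot\pb\bS}{|\p\bS|^2+\sqrt{|\p\bS|^4-|\p\bS\cdot\p\bS|^2}} .
\ee
Suppose that $\tau(\mu_{\bS})=0$, and let $\zeta$ be the quasiconformal homeomorphism given by theorem~\ref{AB}. Then $\bS\circ\zeta^{-1}$ and $P\circ\zeta^{-1}$ are in $W^{1,2}$ and satisfy (\ref{lin}). The formula $\II_{ij}=\p_i(P+\bar P)\,\p_j\bS$ involves only first derivatives of $P$ and $\bS$, so the chain rule applies to it. Thus
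\be\label{comp}
\tau(\mu_{\bS})=0\quad\Longrightarrow\quad\bS\circ\zeta^{-1}\in\F\quad\mbox{and}\quad W(\bS\circ\zeta^{-1})=W(\bS).
\ee

Now fix $\bP\in\F$, and let $\Omega$ be the complement of its branch points. For small $\bw\in C_0^\infty(\Omega,\R^m)$ put $T(\bw):=\tau(\mu_{\bP+\bw})$. On a compact subset of $\Omega$, $\nabla\bP$ stays in a compact set of injective matrices. On such matrices (\ref{mu}) is a smooth function of $\nabla\bS$, and the Willmore density is a quadratic form in $\nabla^2\bS$ with coefficients smooth in $\nabla\bS$. Hence $T(\bw)$ and $W(\bP+\bw)$ are smooth near $0$ on every finite dimensional subspace $X\subset C_0^\infty(\Omega,\R^m)$.

We call $\bP$ a {\it constrained local minimizer} if, for each such $X$,
\[
W(\bP)\le W(\bP+\bw)\qquad\mbox{for all small $\bw\in X$ with $T(\bw)=0$.}
\]
By (\ref{comp}), every minimizer of $W$ in $\F$ has this property.

\begin{Prop}\label{EL}
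Assume that $\bP\in\F$ is not global isothermic. Then $dT(0):C_0^\infty(\Omega,\R^m)\to Q^*$ is onto. If moreover $\bP$ is a constrained local minimizer, there is $q\in Q$ such that
\be\label{weak}
dW(\bP)\bw=\int_\Sigma\Im(f\bH_0)\cdot\bw\qquad\mbox{for all }\bw\in C_0^\infty(\Omega,\R^m).
\ee
In a coordinate disc of $\Omega$, this is the distributional equation
\be\label{div}
\p\pb\bH+\Re\,\pb Y=0,\qquad Y:=|\bH|^2\,\p\bP+\gamma\,\pb\bP,
\ee
where $\gamma:=2\bH\cdot\overline{\bH_0}+\frac i2e^{-2\la}f$.\fin
\end{Prop}
{\bf Proof of proposition~\ref{EL}.}
The derivative of (\ref{mu}) at $\bP$ in the direction $\bw$ is $2e^{-2\la}\pb\bP\cdot\pb\bw$. By theorem~\ref{AB} and (\ref{HH0}),
\be\label{dT}
\langle dT(0)\bw,q\rangle=\int_\Sigma 2e^{-2\la}f\,\pb\bP\cdot\pb\bw=-\int_\Sigma f\bH_0\cdot\bw .
\ee
Every real linear form on $Q^*$ can be written $-\Im\langle\,\cdot\,,q\rangle$ with $q\in Q$. If $dT(0)$ were not onto, some $q\neq0$ would thus satisfy $\Im(f\bH_0)=0$ a.e., which is excluded.

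Choose $\bw_1,\dots,\bw_d$ whose images form a real basis of $Q^*$. For any $\bw$, the Lagrange multiplier rule on the span of $\bw,\bw_1,\dots,\bw_d$ gives $q\in Q$ for which (\ref{weak}) holds on that span. The equations for $\bw_1,\dots,\bw_d$ determine $q$, so $q$ does not depend on $\bw$.

It remains to compute $dW$. We have $2\bH=g^{ij}(\p_i\p_j\bP-\Gamma_{ij}^k\p_k\bP)$. The variation of $\Gamma^k_{ij}$ contributes a tangent vector, which is orthogonal to $\bH$, and $g^{ij}\Gamma^k_{ij}=0$ in conformal coordinates. The variations of $g^{ij}$ and of the area element are $-e^{-4\la}(\p_i\bP\cdot\p_j\bw+\p_j\bP\cdot\p_i\bw)$ and $\nabla\bP\cdot\nabla\bw$. Therefore
\begin{align*}
dW(\bP)\bw&=\int\Big[\bH\cdot\Delta\bw+|\bH|^2\,\nabla\bP\cdot\nabla\bw-2e^{-2\la}\sum_{i,j}(\bH\cdot\II_{ij})\,\p_i\bP\cdot\p_j\bw\Big]\\
&=4\,\Re\int\Big[\bH\cdot\p\pb\bw-\big(|\bH|^2\p\bP+2(\bH\cdot\overline{\bH_0})\,\pb\bP\big)\cdot\pb\bw\Big].
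\end{align*}
In the second line we used $\II_{11},\II_{22}=e^{2\la}(\bH\pm\Re\bH_0)$ and $\II_{12}=e^{2\la}\Im\bH_0$. By (\ref{dT}), the right side of (\ref{weak}) equals $\Re\int2ie^{-2\la}f\,\pb\bP\cdot\pb\bw$. This gives (\ref{div}).\fin

\section{Regularity of weak conformal Willmore immersions.}

\begin{Prop}\label{reg}
Let $\bP$ be a conformal map in $W^{1,\infty}\cap W^{2,2}$ on a disc $D$, with $\la$ bounded, and let $f$ be bounded and holomorphic on $D$. If (\ref{div}) holds, then $\bP$ is smooth in $D$.\fin
\end{Prop}
{\bf Proof of proposition~\ref{reg}.}

\noindent{\bf First step : a potential for the equation.}
We have $Y\in L^1(D)$, so $V_0:=-\frac1{\pi\bar z}*({\bf 1}_DY)$ lies in $L^{4/3}(D)$ and solves $\p V_0=-Y$. By (\ref{div}), $\bH-\Re V_0$ is harmonic, so it is the real part of an antiholomorphic map. Adding this map to $V_0$ we obtain $V\in L^{4/3}_{loc}(D,\C^m)$ with
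\be\label{V}
\Re V=\bH,\qquad\p V=-Y .
\ee

\noindent{\bf Second step : the conservation law.}
We multiply vectors in the real Clifford algebra of $\R^m$ and in its complexification, with the convention $uv+vu=2\,u\cdot v$. Conformality reads
\[
\pb\bP\,\pb\bP=0,\qquad \p\bP\,\pb\bP+\pb\bP\,\p\bP=2\,\Re(\p\bP\,\pb\bP)=e^{2\la}.
\]
Set $U:=V\,\pb\bP\in L^{4/3}_{loc}$. Let $\bP_\ep$ be a mollification of $\bP$. Since $\p\pb\bP_\ep$ is real, (\ref{V}) gives
\[
\Re\,\p\big(V\,\pb\bP_\ep\big)=-\Re\big(Y\,\pb\bP_\ep\big)+\bH\,\p\pb\bP_\ep .
\]
As $\ep\to0$, $\pb\bP_\ep$ converges boundedly a.e. and $\p\pb\bP_\ep$ converges in $L^2_{loc}$. Hence
\[
\Re\,\p U=-\Re(Y\,\pb\bP)+\bH\,\p\pb\bP=-\tfrac12e^{2\la}|\bH|^2+\tfrac12e^{2\la}|\bH|^2=0 .
\]
By the Poincar\'e lemma, $U=i(\p_xR+i\p_yR)$ for some $R\in W^{1,4/3}_{loc}$ with values in the real Clifford algebra.

\smallskip

\noindent{\bf Third step : the gain of integrability.}
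Let $e_1=e^{-\la}\p_x\bP$, $e_2=e^{-\la}\p_y\bP$ and $n:=e_1e_2\in W^{1,2}\cap L^\infty$. From $(e_1+ie_2)\,n=-i(e_1+ie_2)$ we get $Un=-iU$, that is,
\[
\p_yR=(\p_xR)\,n,\qquad\p_xR=-(\p_yR)\,n .
\]
Consequently
\[
\Delta R=\p_y\big((\p_xR)\,n\big)-\p_x\big((\p_yR)\,n\big)=\p_x(R\,\p_yn)-\p_y(R\,\p_xn).
\]
Lemma~\ref{linear} gives $R\in W^{1,4}_{loc}$, so $U\in L^4_{loc}$. Now
\[
U\,\p\bP-\p\bP\,U=e^{2\la}V-2(V\cdot\p\bP)\,\pb\bP ,
\]
and the normal component of the real part of the right side is $e^{2\la}\bH$. Thus $|\bH|\le C|U|$, and $\bH\in L^4_{loc}$.

\smallskip

\noindent{\bf Fourth step : the bootstrap.}
All spaces are now local. The equation $\Delta\bP=2e^{2\la}\bH$ gives $\bP\in W^{2,4}$, so $Y\in L^2$. By (\ref{V}), $\bH\in W^{1,2}$, and hence $\bP\in W^{2,p}$ for all $p<\infty$.

The field $Y$ is a polynomial of degree two in $\nabla^2\bP$, with coefficients smooth in $z$ and $\nabla\bP$. So if $k\ge2$ and $\bP\in W^{k,p}$ for all $p<\infty$, we obtain successively $Y\in W^{k-2,p}$, $\bH\in W^{k-1,p}$ and $\bP\in W^{k+1,p}$, again for all $p<\infty$.\fin

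\medskip

\noindent{\bf Proof of theorem~\ref{main}, part ii).}
Let $\bP$ be a minimizer, or more generally a constrained local minimizer, which is not global isothermic. By propositions~\ref{EL} and \ref{reg} it is smooth in $\Omega$. For a smooth immersion the classical first variation formula \cite{Wei} is
\[
dW(\bP)\bw=\int\big(\Delta_\perp\bH-2|\bH|^2\bH+\tilde A(\bH)\big)\cdot\bw\ dvol_g .
\]
So (\ref{weak}) is (\ref{CW}). The proof of theorem~\ref{main} is complete.\fin

\section{Minimizing sequences of unbranched immersions.}

We show that the limit of a minimizing sequence of $\E$, unless it is isothermic, is a constrained local minimizer. The comparison by cutting and pasting goes back to \cite{Si}. We write $W(\bP;O)$ for the energy on a set $O$.

\medskip

\noindent{\bf Proof of theorem~\ref{seq}.}

\noindent{\bf First step : convergence.}
Normalize the sequence in $S^m$ and extract a limit $(\bP,P)$ as in section III. We may assume that the measures $|\nabla P_k|^2dx\,dy$ converge. Let $S$ be the finite set formed by the branch points of $\bP$ and the atoms of mass at least $\ep_0$ of the limit measure.

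Near a point outside $S$, proposition~\ref{factor} gives $\p\bP_k=\sigma_ks_k$ for large $k$, with $s_k$ as in (\ref{s}) and $\sigma_k$ holomorphic and bounded in $L^2$. Any limit $(\sigma,s)$ of $(\sigma_k,s_k)$ satisfies $\p\bP=\sigma s$, so $\sigma$ does not vanish outside $S$. Hence, on compact subsets of $\Sigma\setminus S$,
\be\label{conv}
\bP_k\to\bP\ \mbox{ uniformly},\qquad\limsup_{k\to\infty}\big(\|\la_k\|_\infty+\|\nabla^2\bP_k\|_2\big)<\infty .
\ee
We return to $\R^m$ by projecting from a point outside the null set $\bP(\Sigma)\cup\bigcup_k\bP_k(\Sigma)$. This preserves (\ref{conv}). Then $e^{-\la_k}\Delta\bP_k\rightharpoonup e^{-\la}\Delta\bP$ in $L^2_{loc}(\Sigma\setminus S)$, so
\be\label{lsc}
W(\bP;O)\le\liminf_{k\to\infty} W(\bP_k;O)\qquad\mbox{for every open }O\subset\Sigma .
\ee
In particular $W(\bP)\le\beta_c$.

\smallskip

\noindent{\bf Second step : gluing.}
Assume that $\bP$ is not global isothermic, and let $X\subset C_0^\infty(\Omega,\R^m)$ be finite dimensional. By proposition~\ref{EL} we may enlarge $X$ so that $T$ is a submersion on a small ball of $X$ centered at $0$.

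Let $B$ be a union of disjoint closed coordinate discs centered at the branch points of $\bP$ and disjoint from the supports of the elements of $X$. After passing to a subsequence, we can choose the radii so that $\p B$ avoids $S$ and is null for the limit of the measures $|\nabla^2\bP_k|^2dx\,dy$.

Lemma~\ref{glue} gives maps $\bS_k\in W^{1,\infty}\cap W^{2,2}(\Sigma)$ which, outside thin annuli shrinking to $\p B$, equal $\bP_k$ in $B$ and $\bP$ in $\Sigma\setminus B$. Each $\bS_k$ is an immersion whose metric is comparable to $h$. Moreover $\|\mu_{\bS_k}\|_\infty\to0$, and the energy of $\bS_k$ on the annuli tends to $0$. By (\ref{lsc}),
\be\label{Psi}
W(\bS_k)\le W(\bP_k;B)+W(\bP;\Sigma\setminus B)+o(1)\le\beta_c+o(1).
\ee

\noindent{\bf Third step : comparison.}
For $\bw$ in the small ball of $X$ and $k$ large we have $\mu_{\bS_k+\bw}=\mu_{\bS_k}+\mu_{\bP+\bw}$, since the two terms have disjoint supports. So the maps $\bw\mapsto\tau(\mu_{\bS_k+\bw})$ converge in $C^1$ to the submersion $T$. Given a small $\bw$ with $T(\bw)=0$, the implicit function theorem provides $\bw_k\to\bw$ in $X$ with $\tau(\mu_{\bS_k+\bw_k})=0$. By (\ref{comp}), $(\bS_k+\bw_k)\circ\zeta_k^{-1}\in\F$ for some quasiconformal $\zeta_k$. If the ball is small enough, $\zeta_k$ is $K$-quasiconformal with $K<2$.

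This map has no branch point. Indeed, if $\zeta_k(p)$ were one, the area of the map on $\zeta_k(D_r(p))$ would be $O(r^{4/K})=o(r^2)$ by the H\"older continuity of $\zeta_k$. But this is the area of $\bS_k+\bw_k$ on $D_r(p)$, which is comparable to $r^2$. The map therefore belongs to $\E$, and
\[
\beta_c\le W(\bS_k+\bw_k)=W(\bS_k)+W(\bP+\bw_k)-W(\bP).
\]
Letting $k\to\infty$ and using (\ref{Psi}) gives $W(\bP)\le W(\bP+\bw)$. So $\bP$ is a constrained local minimizer, and by section V it is conformal Willmore.

Finally, if $\bP\in\E$ has energy $\beta_c$, the third step applies with $\bS_k=\bP$.\fin

\appendix
\section{Appendix}

The first lemma is a form of H\'elein's Coulomb frame lemma \cite[lemma 5.1.4]{Hel}, and the continuity argument is his.

\begin{Lm}\label{frame}
There is $\ep_0>0$ such that, for every disc $D$ and every $P\in W^{1,2}(D,\G)$ with $\int_D|\nabla P|^2<\ep_0$, some $s\in W^{1,2}(D,\C^m)$ satisfies (\ref{s}).\fin
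\end{Lm}
{\bf Proof of lemma~\ref{frame}.}
By scaling, $D$ is the unit disc. Assume first that $P$ is smooth on $\bar D$. Choose a smooth unit vector $e$ with $Pe=e$, and define a real one-form $\alpha$ by $\bar e\cdot de=i\alpha$. Then $de=i\alpha\,e+(dP)e$, which gives
\be\label{e}
|\nabla e|^2=|\alpha|^2+\tfrac12|\nabla P|^2,\qquad *d\alpha=2\,\Im(\p_x\bar e\cdot\p_ye)=2\big(|\p e|^2-|\pb e|^2\big)=2(b-a).
\ee
For $0<r\le1$ let $v_r$ solve $\Delta v_r=2(b-a)$ in $D_r$, with $v_r=0$ on $\p D_r$. The form $\alpha-*dv_r$ is closed on $D_r$. So, multiplying $e$ by a phase, we obtain a unit vector $e_r$ whose form $\alpha$ equals $*dv_r$.

By (\ref{e}), $\Delta v_r$ is a sum of Jacobians of components of $e_r$. Put $\omega(r)=\|\nabla v_r\|_2$. Theorem~\ref{wente} yields
\[
\|v_r\|_\infty+\omega(r)\le C_0\|\nabla e_r\|_2^2\le C_0\big(\omega(r)^2+\ep_0\big).
\]
If $4C_0^2\ep_0<1$, this excludes the value $\omega(r)=2C_0\ep_0$. As $\omega$ is continuous and tends to $0$ with $r$, we get $\omega(1)<2C_0\ep_0$, and then $\|v_1\|_\infty\le2C_0\ep_0$. The relation $\alpha=*dv_1$ means $\bar e_1\cdot\pb e_1=-\pb v_1$. So for $\ep_0$ small, $s=\exp(v_1)\,e_1$ satisfies (\ref{s}).

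In general we approximate $P$ in $W^{1,2}$ by smooth maps. The corresponding $a$ and $b$ converge in $L^1$, and a subsequence of the corresponding $s$ converges weakly in $W^{1,2}$ and a.e. All of (\ref{s}) passes to the limit.\fin

\medskip

The second lemma combines existence in a small space with uniqueness in a large one. This is a familiar device; see for instance lemma B.2 of \cite{DR} for a related argument.

\begin{Lm}\label{linear}
Let $n\in W^{1,2}(D)$ and $R\in W^{1,4/3}_{loc}(D)$ take values in a finite dimensional algebra, and put $J(u):=\p_x(u\,\p_yn)-\p_y(u\,\p_xn)$. If $\Delta R=J(R)$, then $R\in W^{1,4}_{loc}(D)$.\fin
\end{Lm}
{\bf Proof of lemma~\ref{linear}.}
Let $D'$ be a small disc with closure in $D$, and let $\Delta^{-1}$ be the solution operator of the Dirichlet problem on $D'$. We use the embeddings $W^{1,4/3}\subset L^4$ and $W^{2,4/3}\subset W^{1,4}$. For $u\in W_0^{1,4/3}(D')$,
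\[
\|\nabla\Delta^{-1}J(u)\|_{4/3}\le C\|u\,\nabla n\|_{4/3}\le C\|\nabla n\|_{L^2(D')}\|\nabla u\|_{4/3}.
\]
For $u\in W_0^{1,4}(D')$ we have $J(u)=\p_xu\,\p_yn-\p_yu\,\p_xn$, so
\[
\|\nabla\Delta^{-1}J(u)\|_{4}\le C\|J(u)\|_{4/3}\le C\|\nabla n\|_{L^2(D')}\|\nabla u\|_{4}.
\]
The constants are invariant under scaling. Hence, for $D'$ small, $I-\Delta^{-1}J$ is invertible on both spaces.

For $\eta\in C_0^\infty(D')$, the function $u=\eta R\in W_0^{1,4/3}$ satisfies $\Delta u-J(u)=F$, where
\[
F=2\nabla\eta\cdot\nabla R+R\,\Delta\eta-R\,(\p_x\eta\,\p_yn-\p_y\eta\,\p_xn)\in L^{4/3}.
\]
Since $\Delta^{-1}F\in W^{1,4}_0$, the equation $(I-\Delta^{-1}J)u=\Delta^{-1}F$ has a solution in $W_0^{1,4}$. By uniqueness in $W_0^{1,4/3}$, this solution is $\eta R$.\fin

\medskip

The last lemma rests on the observation, from \cite{SU}, that in dimension two the local averages of a $W^{1,2}$ map stay close to its range.

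\begin{Lm}\label{glue}
Let $\bP_k$ and $\bP$ be $W^{2,2}$ maps near the circle $|z|=r$, whose gradients lie in a fixed compact set ${\mathcal K}$ of nonzero conformal matrices. Put $A_\delta=\{r-\delta<|z|<r+\delta\}$. Assume that $\bP_k\to\bP$ uniformly and that
\[
\lim_{\delta\to0}\,\limsup_{k\to\infty}\|\nabla^2\bP_k\|_{L^2(A_\delta)}=0 .
\]
Then there are $\delta_k\to0$ and $\bS_k\in W^{1,\infty}\cap W^{2,2}$, equal to $\bP_k$ for $|z|\le r-\delta_k$ and to $\bP$ for $|z|\ge r+\delta_k$, such that
\[
\|{\rm dist}(\nabla\bS_k,{\mathcal K})\|_{L^\infty(A_{\delta_k})}+\|\nabla^2\bS_k\|_{L^2(A_{\delta_k})}\longrightarrow0 .
\]
\fin
\end{Lm}
{\bf Proof of lemma~\ref{glue}.}
Fix a radial mollifier $\rho$ supported in the unit disc. Fix also $\psi\in C_0^\infty((-1,1))$, nonnegative, positive on $[-\frac12,\frac12]$, with $|\psi'|\le\frac12$. For $u=\bP_k$ or $u=\bP$ put
\[
\ell(z):=\delta\,\psi\Big(\frac{|z|-r}{\delta}\Big),\qquad Mu(z):=\int u\big(z+\ell(z)\xi\big)\,\rho(\xi)\,d\xi .
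\]
Then $Mu=u$ outside $A_\delta$, $|\nabla\ell|\le\frac12$ and $|\ell\,\nabla^2\ell|\le C$. For $|\xi|\le1$ the map $z\mapsto z+\ell(z)\xi$ is a diffeomorphism of $A_\delta$ with Jacobian at least $\frac12$. We have
\[
\nabla Mu=\int\nabla u(z+\ell\xi)\,\rho\,d\xi+\nabla\ell\int\big(\xi\cdot\nabla u(z+\ell\xi)\big)\,\rho\,d\xi .
\]
Since $\int\xi\rho\,d\xi=0$, any constant may be subtracted from $\nabla u$ in the last integral. The Poincar\'e inequality on the disc of center $z$ and radius $\ell(z)$ then gives
\[
{\rm dist}(\nabla Mu(z),{\mathcal K})\le C\|\nabla^2u\|_{L^2(A_\delta)} .
\]
Differentiate once more, and subtract $\nabla u(z)$ in the term containing $\nabla^2\ell$. This gives
\[
|\nabla^2Mu(z)|\le C\int\Big[|\nabla^2u|(z+\ell\xi)+\int_0^1|\nabla^2u|(z+t\ell\xi)\,dt\Big]\rho\,d\xi .
\]
By Minkowski's inequality and a change of variables, $\|\nabla^2Mu\|_{L^2(A_\delta)}\le C\|\nabla^2u\|_{L^2(A_\delta)}$.

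Let $\eta$ be a cut-off function equal to $1$ for $|z|\le r-\delta/2$ and to $0$ for $|z|\ge r+\delta/2$. Put $\bS_{k,\delta}=\eta\,M\bP_k+(1-\eta)\,M\bP$. On $\bar A_{\delta/2}$ the function $\ell$ is positive, so $M\bP_k\to M\bP$ there in $C^2$. Hence, for fixed $\delta$, the upper limit in $k$ of the quantity to be estimated is at most
\[
C\limsup_{k\to\infty}\|\nabla^2\bP_k\|_{L^2(A_\delta)}+C\|\nabla^2\bP\|_{L^2(A_\delta)} .
\]
This tends to $0$ with $\delta$, and we let $\delta_k\to0$ slowly enough.\fin

\end{document}
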